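\documentclass[fleqn,a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\E{\mathbb E}
\def\PP{\mathbb P}
\def\cA{\mathcal A}
\def\cD{\mathcal D}
\def\cO{\mathcal O}
\def\cN{\mathcal N}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\df}{def}

\title{\bf Non-uniqueness for the continuity equation of 2D Euler flows with white noise vorticity on surfaces with a continuous metric}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We consider the unforced Euler equations on a two-dimensional sphere with vorticity distributed according to the enstrophy measure. We prove that every smooth metric can be changed, uniformly little and on a set of small area, so that the Liouville operator is not essentially skew-adjoint. For the new metric, which is continuous, the continuity equation has infinitely many solutions with the same initial datum and densities bounded above and below, and white noise solutions branch from almost every initial vorticity. At the same time the drift is arbitrarily close to the original one, and solutions with bounded vorticity remain unique. The proof is a convex integration on a Gaussian space, which exploits the logarithmic divergence of the velocity field. The case of smooth metrics is left open.
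\end{abstract}

\noindent{\bf 2020 Mathematics Subject Classification}: 35Q31, 35R15, 47B25, 60H07

\section{Introduction}

Let $S^2=\R^2\cup\{\infty\}$ and $\sigma_*=4(1+|x|^2)^{-2}$. A function $\sigma$ on $\R^2$ is called a (smooth) \emph{metric} if $\sigma/\sigma_*$ extends to a positive continuous (smooth) function on $S^2$. By uniformization, every smooth Riemannian metric on $S^2$ is of the form $\sigma|dx|^2$ in suitable coordinates. With $\nabla^\perp=(\partial_2,-\partial_1)$, the Euler equations on $(S^2,\sigma|dx|^2)$ for the vorticity form $\omega\,dx$ read
\begin{equation}\label{euler}
\partial_t\omega+\dv\big(\sigma^{-1}\omega\,\nabla^\perp\psi\big)=0,\qquad -\Delta\psi=\omega .
\end{equation}
We work on the sphere because it carries no harmonic vector fields, so that the vorticity determines the velocity for every metric.

Let $H$ be the Hilbert space of all $\omega\in H^{-4}(S^2)$ with $\omega(1)=0$. The \emph{enstrophy measure} $\mu=\mu_\sigma$ is the centered Gaussian measure on $H$ with
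\[
\E\,\omega(\varphi)^2=\min_{c\in\R}\int(\varphi-c)^2\sigma\,dx .
\]
Let $G=-\frac1{2\pi}\log(\mbox{chordal distance})$. For $\varphi\in C^\infty(S^2)$ let $\mathsf k^\sigma_\varphi(x,y)$ be the symmetrization of $\sigma(x)^{-1}\nabla^\perp_xG(x,y)\cdot\nabla\varphi(x)$. We call $\sigma$ \emph{admissible} if $\|\mathsf k^\sigma_\varphi\|\le C\|\varphi\|_{C^2(S^2)}$, where the norm of a kernel is always that of $L^2(\sigma_*\otimes\sigma_*)$. Smooth metrics are admissible, because their kernels are bounded. The admissible metrics form a complete space for the distance
\[
d(\sigma,\sigma')=\|\log(\sigma'/\sigma)\|_\infty+\sup_{\|\varphi\|_{C^2}\le1}\|\mathsf k^{\sigma'}_\varphi-\mathsf k^\sigma_\varphi\| .
\]
Following Schochet \cite{Sc} and Flandoli \cite{Fl}, the drift of \eqref{euler} is defined by $B(\varphi)=I_2(\mathsf k_\varphi^\sigma)$. Here $I_2$ is the double Wiener integral, $I_2(a\otimes a)=\omega(a)^2-\E\,\omega(a)^2$. A Gaussian field with Cameron--Martin space $H^4$ has $C^2$ samples, hence $B\in L^p(\mu;H)$ for all $p<\infty$.

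Let $\cD$ consist of the functions $\Phi=\phi(\omega(\varphi_1),\dots,\omega(\varphi_n))$ with $\phi\in C_b^\infty(\R^n)$ and $\varphi_i\in C^\infty(S^2)$. Let $\cD_c$ be the subspace where $\varphi_i\in C_c^\infty(\R^2)$. We set $D\Phi=\sum_i\partial_i\phi\,\varphi_i$ and define the \emph{Liouville operator} $\cA=\cA_\sigma$ by $\cA\Phi=B(D\Phi)$. It is skew-symmetric in $L^2(\mu)$, see Lemma \ref{A1}. The continuity equation for the measures $\rho_t\mu$ is
\begin{equation}\label{CE}
\E[\rho_t\Phi]=\E[\rho_0\Phi]+\int_0^t\E[\rho_s\,\cA\Phi]\,ds,\qquad\forall\,\Phi\in\cD .
\end{equation}
Our aim is to show that bounded solutions of \eqref{CE} need not be unique.

The theory of DiPerna and Lions \cite{DL} was extended to Gaussian spaces by Ambrosio and Figalli \cite{AF}. Da Prato, Flandoli and R\"ockner \cite{DFR1} obtained uniqueness in Hilbert spaces from a rank condition. Both papers require a drift with values in the Cameron--Martin space, and the Euler drift is a basic example without this property. For it, on the flat torus, infinitesimal invariance of $\mu$ goes back to \cite{ARH}. Solutions with law $\mu$ at all times were constructed by Albeverio and Cruzeiro \cite{AC}, see also \cite{Fl} and, for the sphere, \cite{FPV}. Existence for \eqref{CE} holds in $L\log L$ by \cite{DFR2}. Whether these solutions are unique, and whether $\cA$ is essentially skew-adjoint, is a long-standing question, see \cite{AFe,Gr,GP}. Essential skew-adjointness is known for finitely many point vortices \cite{Gr}. For white noise we know of no surface or domain on which the question has been decided.

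We answer it in the negative for a set of metrics whose $d$-closure contains all smooth ones. No force or noise is added, all smooth test functions are allowed, and the densities can be taken uniformly close to $1$. The metrics we construct are continuous, but we obtain no further regularity. In particular we do \emph{not} settle the problem for the round sphere or the flat torus.

The proof uses convex integration. Iterating on a defect flux, and cancelling it by densities concentrated on thin tubes, is an idea of Modena and Sz\'ekelyhidi \cite{MS}, based on the Mikado flows of \cite{DS}. There the vector field is constructed along with the solution. Here the unknown is a function on $H$, and the field $\nabla^\perp\psi$ is prescribed by $\omega$. We use the fact that this field, smoothed at scale $1/N$, has size $\sqrt{\log N}$ and a random direction. It therefore carries a flux along any stripe with which it happens to be aligned. Faint stripes in the metric allow us to switch this flux on by means of Gaussian variables that are almost independent of the large scales.\bigskip

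We close this section with the facts from Gaussian analysis which we need, see \cite{Bo,Nu}. Let $\sigma$ be smooth and let $\mathbb D^{k,p}$ be the Malliavin--Sobolev spaces of $\mu$. We write $D_xF=(DF)(x)$; additive constants in $DF$ never matter. The Cameron--Martin space consists of the $h\in L^2(\sigma^{-1}dx)$ with $\int h=0$. The divergence $\delta$ is defined by $\E[F\,\delta h]=\E\int h\,DF\,dx$, and for smooth random $h$
\begin{equation}\label{delta}
\delta h=\omega(h/\sigma)-\int D_xh(x)\,dx,\qquad \delta(Fh)=F\,\delta h-\int h\,DF\,dx .
\end{equation}
By Meyer's inequalities, $\delta$ maps $\mathbb D^{k+1,p}$ to $\mathbb D^{k,p}$ with a bound depending only on $k$ and $p\in(1,\infty)$. If $\cN$ is $\kappa$-Lipschitz along the Cameron--Martin space of a Gaussian measure, then
\begin{equation}\label{conc}
\PP(\cN>\E\cN+t)\le e^{-t^2/2\kappa^2}.
\end{equation}
A \emph{flux} is a random vector field $J$ on $\R^2$, vanishing outside a fixed disc, whose $x$-derivatives of all orders lie in all $\mathbb D^{k,p}(L^2)$. We put $\Div J=-\delta(\dv J)$, so that
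\begin{equation}\label{Div}
\E[\Phi\Div J]=\E\int J\cdot\nabla D\Phi\,dx .
\end{equation}
Let $G_0=-\frac1{2\pi}\log|\cdot|$, $K=\nabla^\perp G_0$, $\psi(x)=\omega(G_0(x-\cdot))$ and $u=\nabla^\perp\psi$. Since $G(x,y)-G_0(x-y)$ is a sum of functions of one variable, replacing $G$ by $G_0$ changes $\psi$ by a constant and does not change $B(\varphi)$ for $\varphi\in C_c^\infty(\R^2)$. In $\psi_\epsilon,u_\epsilon,K_\epsilon$ the subscript means convolution with a radial mollifier supported in $\{|x|<\epsilon\}$. By harmonicity, this changes $G_0$ and $K$ only in that disc.

To compare different metrics we realize $\omega(\varphi)=\mathsf w(\sqrt\sigma(\varphi-\bar\varphi))$, where $\mathsf w$ is one white noise on $\R^2$ and $\bar\varphi$ is the $\sigma$-mean of $\varphi$. Suppose $\sigma'\to\sigma$ in measure, with $\log(\sigma'/\sigma)$ bounded. In this \emph{coupling}, $\omega'\to\omega$ in every $L^p(\PP;H)$, and single and double integrals converge in every $L^p$ whenever their kernels converge in $L^2$.

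\section{The main result and scheme of the proof}

\begin{Definition}
Let $\sigma$ be admissible and $T>0$. A \emph{bounded solution} is a bounded family $(\rho_t)_{t\in[0,T]}$ in $L^\infty(\mu)$ satisfying \eqref{CE}. A \emph{white noise solution} is a law on $C([0,T];H)$ under which every $\omega_t$ has law $\mu$ and $\omega_t=\omega_0+\int_0^tB(\omega_s)\,ds$.
\end{Definition}

Bounded solutions always exist, by Lemma \ref{A3}. The next statement is a converse to the rank criterion of \cite{DFR1}.

\begin{Proposition}\label{rank}
Suppose that for some $\lambda>0$ the condition
\[
(\lambda-\cA)\cD\ \mbox{ is dense in }L^1(\mu)\tag{$\mathcal R_\lambda$}
\]
fails. Then there is a bounded solution $(r_t)$ with $r_0=0$ and $r_t\ne0$ for all $t\in(0,T]$.
\end{Proposition}
\begin{proof}
Take $0\neq g\in L^\infty(\mu)$ annihilating $(\lambda-\cA)\cD$. Then $e^{\lambda t}g$ solves \eqref{CE}. Subtract the solution with datum $g$ from Lemma \ref{A3}, whose supremum norm is at most $\|g\|_\infty$.
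\end{proof}

\begin{Theorem}\label{main}
Let $\sigma_0$ be a smooth metric and $\varepsilon>0$. There is an admissible metric $\sigma$ with $d(\sigma,\sigma_0)<\varepsilon$ and $|\{\sigma\ne\sigma_0\}|<\varepsilon$ such that, for every $T>0$, the following hold.
\begin{enumerate}
\item[(i)] $(\mathcal R_\lambda)$ fails for all large integers $\lambda$. In particular $(\cA,\cD)$ is not essentially skew-adjoint in $L^2(\mu)$.
\item[(ii)] Let $\rho_0$ be a probability density with $0<c\le\rho_0\le C$, for example $\rho_0=1$. Then \eqref{CE} has a continuum of solutions with $c/2\le\rho_t\le2C$, any two of which differ at every positive time.
\item[(iii)] There is a white noise solution whose conditional law given $\omega_0$ is, for $\mu$-almost every $\omega_0$, not a Dirac mass.
\item[(iv)] If $\omega_0\in H$ and $\omega_0/\sigma$ is a bounded function, then \eqref{euler} has exactly one weak solution with $\omega/\sigma\in L^\infty([0,T]\times S^2)$.
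\end{enumerate}
\end{Theorem}

We now reduce the theorem to Proposition \ref{key} below. A \emph{weight} is a positive function $s\in C^\infty(\R^2)\cap L^2(\R^2)$. The size of a flux is
\[
[J]=\inf_s\ \|s\|_{L^2}\ \operatorname*{ess\,sup}_\omega\|J(\omega)/s\|_{L^2}.
\]
Clearly $\|J\|_{L^1}\le[J]$ almost surely. Moreover $[J_1+J_2]\le[J_1]+[J_2]$: scale the weights $s_1,s_2$ so that the two factors above are equal, and take $s^2=s_1^2+s_2^2$. For smooth $\sigma$ and $f\in\cD_c$ we define the \emph{defect}
\[
\df_\sigma(f,\lambda)=\inf\big\{[J]:\ \|\lambda f+\cA f-\Div J\|_{L^2(\mu)}<1\big\}.
\]

\begin{Proposition}\label{key}
There is $C_0$, depending only on $\sigma_0$, such that the following holds for every smooth metric $\sigma$ with $|\log(\sigma/\sigma_0)|\le1$.
\begin{enumerate}
\item[(i)] Fix $0\ne P_*\in C_c^\infty(\{|x|<1\})$ and set $\varphi^r=-\sigma^{-1}\Delta[rP_*(\cdot/r)]$. For each $\lambda>0$, $\df_\sigma(\sin\omega(\varphi^r),\lambda)\to0$ as $r\to0$.
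\item[(ii)] Let $\df_\sigma(f,\lambda)<\eta$, $\alpha\in(0,1]$ and $\varepsilon'>0$. There are a smooth metric $\sigma'$ and $f'\in\cD_c$ with
\begin{gather*}
\df_{\sigma'}(f',\lambda)<\tfrac9{10}\eta,\qquad \sup_H|f'-f|\le C_0\alpha^{-2}\sqrt\eta,\\
d(\sigma,\sigma')\le C_0(\alpha+\sqrt\eta),\qquad|\{\sigma'\ne\sigma\}|<\varepsilon'.
\end{gather*}
Any finite number of given inequalities $\df_\sigma(\tilde f,\tilde\lambda)<\tilde\eta$ can be required to persist for $\sigma'$.
\end{enumerate}
\end{Proposition}

The proof is given in Section 3.\medskip

\noindent{\bf Claim.} Proposition \ref{key} implies Theorem \ref{main}.

\begin{proof}
{\bf Step 1} (the metric). For $k,j\ge1$ let $\alpha_{kj}=c\,2^{-k}j^{-2}$ and $\eta_{kj}=\eta_k(9/10)^{j-1}$. Choose $c$, and then $\eta_k$, so small that
\[
C_0\sum_{k,j}(\alpha_{kj}+\sqrt{\eta_{kj}})<\varepsilon\wedge1,\qquad C_0\sum_j\alpha_{kj}^{-2}\sqrt{\eta_{kj}}\le\frac1k .
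\]
List the pairs $(k,j)$ so that $(k,j)$ precedes $(k,j+1)$, and go through the list starting from $\sigma_0$. On reaching $(k,1)$, use (i) to introduce a $k$-th function $\sin\omega(\varphi^{r_k})$, with $r_k\le1/k$, whose defect for $\lambda=k$ is less than $\eta_{k1}$. At each pair $(k,j)$ apply (ii) to the current $k$-th function, with parameters $k,\eta_{kj},\alpha_{kj}$, and preserve the bounds on the defects of the other functions introduced so far.

The resulting smooth metrics $\sigma_m$ converge in $d$ to an admissible $\sigma$. By the choice of $\varepsilon'$ at each step we ensure $|\{\sigma\ne\sigma_0\}|<\varepsilon$ and
\begin{equation}\label{fast}
|\{\sigma\ne\sigma_m\}|\le\exp(-e^{mA_m}),\qquad A_m:=1+\|\sigma_*/\sigma_m\|_{C^1(S^2)} .
\end{equation}
The $k$-th functions converge uniformly to a continuous $f_k$ with $|f_k-\sin\omega(\varphi^{r_k})|\le1/k$. Their defects tend to $0$. Using skew-symmetry and \eqref{Div}, and passing to the limit in the coupling, we obtain for $\mu=\mu_\sigma$
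\begin{equation}\label{approx}
|f_k|\le2,\qquad\big|\E[f_k\,(k-\cA)\Phi]\big|\le\|\Phi\|_{L^2(\mu)},\qquad\forall\,\Phi\in\cD .
\end{equation}
The $\varphi^{r_k}$ tend weakly to $0$ in $L^2$, and the variances of $\omega(\varphi^{r_k})$ are bounded above and below. These variables are thus asymptotically independent of any Borel set $S\subset H$, and
\begin{equation}\label{mass}
\liminf_k\E[f_k^21_S]>0\qquad\mbox{if }\mu(S)>0 .
\end{equation}

{\bf Step 2} (proof of (i) and (ii)). Let $\mu(S)>0$ and $\Psi=f_k1_S$. For $\Phi\in\cD$ put $Z=\Phi-k^{-1}\cA\Phi-\Psi$. We have $\E[b(\Phi)\cA\Phi]=0$ for every smooth $b$. Take $b$ odd and nondecreasing, equal to $0$ on $[0,2]$ and to $1$ on $[3,\infty)$. Then $\E[b(\Phi)(\Phi-\Psi)]\le\|Z\|_{L^1}$, whence $\E[|\Phi|;|\Phi|\ge3]\le3\|Z\|_{L^1}$.

Let $\beta$ be smooth, with $\beta(t)=t$ on $[-3,3]$, $0\le\beta'\le1$ and $|\beta|\le4$. The function
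\[
(1-k^{-1}\cA)\beta(\Phi)-\Psi=\beta'(\Phi)Z+\big(\beta(\Phi)-\beta'(\Phi)\Phi\big)+(\beta'(\Phi)-1)\Psi
\]
then has $L^1$ norm at most $9\|Z\|_{L^1}$. Applying \eqref{approx} to $\beta(\Phi)$ gives
\[
\E[f_k^21_S]\le18\|Z\|_{L^1}+4/k .
\]
By \eqref{mass}, the $L^1$ distance from $\Psi$ to $(k-\cA)\cD$ is bounded below for large $k$. The Hahn--Banach theorem yields $c_S>0$ and, for all large $k$, functions $g_k$ with
\begin{equation}\label{gk}
|g_k|\le1,\qquad\E[|g_k|1_S]\ge c_S,\qquad\E[g_k(k-\cA)\Phi]=0\quad\forall\,\Phi\in\cD .
\end{equation}
This proves (i). For (ii), add small multiples of $(r_t)$ from Proposition \ref{rank} to the solution of Lemma \ref{A3}.

{\bf Step 3} (proof of (iii)). We use the superposition principle in $\R^\infty$ \cite[Theorem 7.1]{AT}: a probability solution of a continuity equation whose drift has integrable components is the family of marginals of a law concentrated on integral curves. For bounded solutions of \eqref{CE} these curves are continuous in $H$, since $B\in L^1(\mu;H)$. In particular white noise solutions exist.

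For a white noise solution $\mathbf P$, let $S(\mathbf P)$ be the set of initial values at which its conditional law is a Dirac mass. A countable mixture of white noise solutions $\mathbf P_n$ is again one, and its set $S$ lies in $\bigcap_nS(\mathbf P_n)$ up to a null set. So some $\mathbf P_*$ minimizes $\mu(S(\mathbf P))$, and $S:=S(\mathbf P_*)$ is essentially contained in every $S(\mathbf P)$. We must show that $\mu(S)=0$.

Suppose not. Take $g_k$ from \eqref{gk}, fix $a>0$ with $e^{-a}\le c_S/2$, and let $t_k=a/k\le T$. On $[0,t_k]$ let $r_t$ be $e^{kt-a}g_k$ minus the solution of Lemma \ref{A3} with datum $e^{-a}g_k$. Continue $r_t$ to $[0,T]$ by the same lemma. Then $r_0=0$, $|r_t|\le2$ and $\E[|r_{t_k}|1_S]\ge c_S/2$.

Let $\mathbf P^\pm$ be laws on integral curves with marginals $(1\pm r_t/2)\mu$. Their average $\mathbf P$ is a white noise solution. Since $S\subset S(\mathbf P)$, the laws $\mathbf P^+$ and $\mathbf P^-$ agree on $\{\omega_0\in S\}$. Therefore, for every $\Phi\in\cD$,
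\[
c_S/2\le2\,\mathbf P(\omega_0\notin S,\ \omega_{t_k}\in S)\le4\|1_S-\Phi\|_{L^1}+2t_k\|\cA\Phi\|_{L^1}.
\]
Letting $k\to\infty$ and then $\Phi\to1_S$ gives a contradiction.

Finally, (iv) follows from \eqref{fast} and Lemma \ref{B2}.
\end{proof}

\begin{Remark}\em
The solution $(r_t)$ annihilates $(\partial_t+\cA)\Phi$ for all time-dependent cylinder functions $\Phi$ vanishing at $T$. Hence the rank condition of \cite{DFR1} fails here for every exponent. This happens although $B$ is a polynomial of degree two, is Malliavin smooth as an $H$-valued map, and has zero Gaussian divergence. There is no conflict with \cite{AF,DFR1}, because $B$ is not Cameron--Martin valued. By (iv), the roughness of $\sigma$ does not destroy the classical well-posedness of \eqref{euler}.

Our construction needs stripes of frequency $N$ whose amplitude is much larger than $(\log N)^{-1/2}$. It therefore cannot produce H\"older continuous metrics.
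\end{Remark}

\section{Proof of Proposition \ref{key}}

We first prove (ii). All objects depend on a parameter $N\to\infty$. Probabilities, $\delta$ and $\Div$ refer to the new metric $\sigma'$ unless stated otherwise, and $\cA'=\cA_{\sigma'}$.

We write $Z=\cO(b)$ if for all $k,p$ there is $C$ such that $\|Z\|_{\mathbb D^{k,p}}\le b(\log N)^C$ for large $N$, uniformly in any spatial parameters. Such bounds can be multiplied, and a $C_b^\infty$ function of $\cO(1)$ variables is $\cO(1)$. By Meyer's and Minkowski's inequalities,
\begin{equation}\label{meyer}
h(x)=\cO(b(x))\mbox{, supported in a fixed disc}\quad\Longrightarrow\quad\delta h=\cO(\|b\|_{L^2}).
\end{equation}
An event is \emph{exceptional} if its probability is $O(N^{-30})$. We write $g\simeq g'$ if there are fluxes $R$ with
\[
[R]+\|g-g'-\Div R\|_{L^2}\to0 .
\]
All fluxes $R$ below are supported in a fixed disc and satisfy $R,\nabla R=\cO(N^2)$. For such fluxes Lemma \ref{B1} allows us to disregard exceptional events when estimating $[R]$. In particular, by Markov's inequality,
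\begin{equation}\label{negl}
R=\cO(N^{-c})\mbox{ for some }c>0\quad\Longrightarrow\quad\Div R\simeq0 .
\end{equation}

\subsection{The new metric}

Choose a flux $J$ and a weight $s$ such that, for the old metric,
\begin{equation}\label{J}
\|\lambda f+\cA f-\Div J\|_{L^2(\mu)}<1,\qquad\|s\|^2_{L^2}\le\eta,\qquad\|J/s\|_{L^2}^2\le\eta .
\end{equation}
Fix linearly independent $\varphi_1,\varphi_2,\ldots\in C_c^\infty(\R^2)$ with dense span in $L^2(\sigma_*)$. By Lemma \ref{A2} we may assume that $J$ is a $C_c^\infty$ function of $(\omega(\varphi_1),\dots,\omega(\varphi_n),x)$. Let $O$ be a disc containing its support in $x$. We can increase $n$ at will, without increasing $|J|$ or losing \eqref{J}, by multiplying $J$ with a wide cutoff in the additional variables.

Fix $\nu\in(0,\frac12)$ and a function $\tau\in C_c^\infty(\R^2;[0,1])$ equal to $1$ near $\overline O$. The parameters $\nu,\tau$, and after them $n$, will be chosen in Section 3.3, independently of $N$.

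Let $\gamma=c_1\alpha^2$, where $c_1\le10^{-3}$ is a small absolute constant. Fix a radial $\zeta\in C_c^\infty(\R^2\setminus\{0\};[0,1])$ whose mean under the standard Gaussian law is at least $0.9$. Write $\hat V=V/|V|$. Choose $M\le C/\gamma$ pairwise linearly independent vectors $\mathbf n_i\in\Z^2$, unit vectors $e_i\perp\mathbf n_i$, and smooth $\zeta_i\ge0$ with
\[
\sum_{i=1}^M\zeta_i=\zeta,\qquad|\hat V-e_i|\le\gamma\quad\mbox{if }\zeta_i(V)\ne0 .
\]
For $\xi\in\R^2/\Z^2$ let $t_i(\xi)\in[-\frac12,\frac12)$ be the value of $\mathbf n_i\cdot\xi+b_i$ modulo $1$. Two of these functions have finitely many common zeros. So we can choose the constants $b_i$ such that no three vanish simultaneously.

Fix an odd $\chi\in C_c^\infty(\R)$ with $|\chi|\le\frac14$ and $\int\chi^2=1$, and set $\theta=\chi^2-\chi/\alpha$. Then
\begin{equation}\label{theta}
\int\theta=1,\qquad\int(1+\alpha\chi)\theta=0 .
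\end{equation}
Let $\bar\theta\in C_c^\infty(\R)$ satisfy $\bar\theta\ge|\theta|$ and $\int\bar\theta\le C/\alpha$. Put
\begin{gather*}
\ell=N^{-1+\nu},\qquad\ell'=N^{-1-\nu},\qquad\epsilon=N^{-10},\qquad\Lambda=\log(1/\ell),\\
w(x)=\frac{s(x)^2}\Lambda,\qquad\chi_i(x,\xi)=\chi\Big(\frac{t_i(\xi)}{w(x)}\Big),\qquad\theta_i(x,\xi)=\frac1{w(x)}\,\theta\Big(\frac{t_i(\xi)}{w(x)}\Big),
\end{gather*}
and define $\bar\theta_i$ like $\theta_i$. For large $N$ these functions are smooth for $x$ near the support of $\tau$. When a function of $(x,\xi)$ is used as a function of $x$, we substitute $\xi=Nx$. The new metric is
\[
\sigma'=\sigma\Big(1+\alpha\tau\sum_i\chi_i\Big).
\]

Call $q(x,\xi)$ \emph{oscillating} if it has mean zero in $\xi$ and each of its derivatives is bounded by a power of $\Lambda$. Call a random function $c(x)$ \emph{slow} if $\nabla^jc=\cO(N^a\ell^{-j})$ for some fixed $a$ and all $j$. We can write $q=\dv_\xi q_1$ with $q_1$ oscillating, so each integration by parts gains a factor $N^{-\nu}$. Thus, for slow $c$ with fixed compact support,
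\begin{equation}\label{osc}
\int c(x)\,q(x,Nx)\,dx=\cO(N^{-\infty}).
\end{equation}

\begin{Lemma}\label{metric}
For large $N$, $\sigma'$ satisfies the bounds in Proposition \ref{key}(ii). Moreover $\lambda f+\cA'f-\Div J\simeq g_N$ for some $g_N$ with $\limsup\|g_N\|_{L^2}<1$.
\end{Lemma}
\begin{proof}
For large $N$ at most two $\chi_i$ are nonzero at any point, so $|\sigma'/\sigma-1|\le\alpha/2$. For $i\ne j$, $t_i$ and $t_j$ are independent and uniformly distributed under $d\xi$. Hence \eqref{osc} gives
\begin{equation}\label{small}
|\{\sigma'\ne\sigma\}|=O(1/\Lambda),\qquad\int\Big|\frac{\sigma'}\sigma-1\Big|^2dx\le\frac{2\alpha^2M\eta}\Lambda\le\frac{C\eta}\Lambda .
\end{equation}
Let $\|\varphi\|_{C^2}\le1$ and $X=(1/\sigma'-1/\sigma)\nabla\varphi$. Up to functions of one variable with norm $o(1)$, the kernel $\mathsf k^{\sigma'}_\varphi-\mathsf k^\sigma_\varphi$ equals $\frac12K(x-y)\cdot(X(x)-X(y))$. Its part in $\{|x-y|\le N^{-2}\}$ has norm $o(1)$, because $\nabla X=\cO(N)$. On the support of $\tau$,
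\[
\int_{|x-y|>N^{-2}}|K(x-y)|^2\sigma_*(y)\,dy\le C\Lambda\sigma_*(x).
\]
So by \eqref{small} the remaining part has norm at most $C\sqrt\eta$, with $C$ depending only on $\sigma_0$.

For the second assertion set
\[
g_N=\lambda f+\Div(\psi_{1/\Lambda}\nabla^\perp Df)-\Div J .
\]
The middle term is described by the kernels in Lemma \ref{A1}(b), with $K_{1/\Lambda}$ and $\sigma'$. By \eqref{small}, replacing $\sigma'$ by $\sigma$ changes them by $O(\sqrt{\log\Lambda/\Lambda})$. Hence, in the coupling, $g_N$ converges in $L^2$ to the function in the first bound of \eqref{J}. By Lemma \ref{A1}(b), $\lambda f+\cA'f-\Div J-g_N$ equals
\[
\Div\big((\psi_\epsilon-\psi_{1/\Lambda})\nabla^\perp Df\big)+o(1).
\]
The local $L^2$ norm of $\psi_\epsilon-\psi_{1/\Lambda}$ has mean and Lipschitz constant $O(1/\Lambda)$. By \eqref{conc} it exceeds a given positive number only on an exceptional event. Lemma \ref{B1} concludes the proof.
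\end{proof}

The last argument applies to any element of $\cD_c$ and any flux of the form given by Lemma \ref{A2}. This proves the persistence statement in Proposition \ref{key}(ii).

\subsection{A representation formula for the new error}

For $x\in O$ define
\[
U(x)=\omega\big(\tau K_\ell(x-\cdot)\big),\qquad V=\Big(\frac{4\pi}{\sigma\Lambda}\Big)^{1/2}U,\qquad a_i=\zeta_i(V)\frac{U\cdot J}{|U|^2}.
\]
We have $|a_i|\le C\zeta_i(V)|J|(\sigma\Lambda)^{-1/2}$. From $|\nabla^jK_\ell(x)|\le C_j(\ell+|x|)^{-1-j}$ we get
\begin{equation}\label{ai}
\nabla^ja_i=\cO(\ell^{-j}),\qquad\nabla_x^j\nabla_y^mD_ya_i(x)=\cO\big(\ell^{-j}(\ell+|x-y|)^{-1-m}\big).
\end{equation}
Also $D_ya_i$ vanishes for $y$ outside a fixed disc.

By \eqref{theta} and the pairwise independence of the $t_j$, the function $(1+\alpha\sum_j\chi_j)\theta_i$ has mean zero in $\xi$, although $\theta_i$ has mean one. This is the purpose of the change of metric. So there are oscillating $q_i$ with $-\Delta_\xi q_i=\sigma(x)(1+\alpha\sum_j\chi_j)\theta_i$. Set
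\[
P=N^{-2}\sum_ia_iq_i,\qquad h=-\Delta P,\qquad\Theta=\frac h{\sigma'},\qquad Q=\omega(\Theta),\qquad v=\int h\Theta\,dx .
\]
By \eqref{ai},
\begin{equation}\label{Theta}
\nabla P=\cO(N^{-1}),\qquad\Theta=\sum_ia_i\theta_i+\cO(N^{-\nu}),\qquad\nabla\Theta=\cO(N).
\end{equation}
By \eqref{delta}, \eqref{osc} and \eqref{meyer}, $Q=\delta h+\cO(N^{-\infty})=\cO(1)$. Since the mean of $\theta_i^2$ is at most $C\Lambda/(\alpha s)^2$,
\[
v\le\frac C\Lambda\int|J|^2\sum_i\theta_i^2\,dx+\cO(N^{-\nu})\le CM\alpha^{-2}\eta+\cO(N^{-\nu}).
\]
Hence $v\le L^2/2+\cO(N^{-\nu})$ for $L=C\alpha^{-2}\sqrt\eta$, with an absolute constant $C$. Let $\vartheta$ be a smooth cutoff equal to $1$ on $[0,L^2]$ and to $0$ on $[2L^2,\infty)$. Then $\vartheta(v)=1+\cO(N^{-\infty})$. The correction to $f$, and its derivative in $Q$, are
\[
F=L\,\vartheta(v)\,e^{v/2L^2}\sin(Q/L),\qquad W=\vartheta(v)\,e^{v/2L^2}\cos(Q/L).
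\]
They satisfy $|F|\le3L$ and $|W|\le3$ everywhere.

\begin{Proposition}\label{rep}
We have $\lambda F+\cA'F\simeq-\Div(Y+R_2+R_3)$, where
\begin{gather*}
Y=\sum_ia_i|U|e_i,\qquad R_2=W\sum_ia_i\theta_i\,(U-|U|e_i),\\
R_3=W\sum_ia_i\theta_i\,(u_{\ell'}-U).
\end{gather*}
\end{Proposition}

\begin{proof}
{\bf Step 1.} Let $\mathsf S=q-v\partial_q$ be Stein's operator, and
\[
E_t(q,v)=\vartheta(v)\exp(itq/L+t^2v/2L^2).
\]
Then $\mathsf SE_t=-iL\partial_tE_t$. So the $C_b^\infty$ functions $\Gamma_0=\mathrm{Re}\int_0^1E_t\,dt$ and $\Gamma_1=-L^{-1}\mathrm{Im}\int_0^1E_t\,dt$ satisfy $\mathsf S\Gamma_0=F$ and $\mathsf S\Gamma_1=W-\vartheta$ at the point $(Q,v)$. From now on they are evaluated there. Put
\[
\dot P_y=\Gamma_0D_yP+\big(\partial_q\Gamma_0\;\omega(D_y\Theta)+\partial_v\Gamma_0\;D_yv\big)P .
\]
We claim that, up to terms which are $\cO(N^{-\infty})$ with all their $y$-derivatives,
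\begin{equation}\label{stein}
\begin{gathered}
F=\delta(\Gamma_0h),\qquad(W-1)Y(y)=\delta\big(\Gamma_1Y(y)h\big),\\
D_yF=W\Theta(y)+\delta(-\Delta\dot P_y).
\end{gathered}
\end{equation}
If $h$ were deterministic, \eqref{delta} would give $\delta(\Gamma h)=\mathsf S\Gamma$ exactly, and hence the first two identities. Differentiating $F=\delta(\Gamma_0h)$ with respect to $h$, in the direction $D_yh$, would give the third, because $D_yF-W\Theta(y)$ is the part of $D_yF$ which comes from the dependence of $h$ on $\omega$.

The randomness of $a_i$, $D_ya_i$ and $Y$ contributes further trace terms in \eqref{delta}, in which $D_x$ acts through these quantities only. Such derivatives are slow functions of $x$. As $h$ and $D_yh$ are finite sums of slow functions times oscillating ones, the extra terms are $\cO(N^{-\infty})$ by \eqref{osc}. This proves \eqref{stein}. In particular $\lambda F\simeq\lambda\Div(\Gamma_0\nabla P)\simeq0$.

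{\bf Step 2.} Let $b(x,y)=(\ell+|x-y|)^{-2}+\ell^{-1}$. On a fixed disc its $L^2$ norm in either variable is $O(\ell^{-1})$. By \eqref{ai} we have $\nabla_yD_yh=\cO(b)$. Thus $\nabla_yD_yv=\cO(\ell^{-1})$ and, by \eqref{osc} and \eqref{meyer},
\[
\nabla_y\,\omega(D_y\Theta)=\delta(\nabla_yD_yh)+\cO(N^{-\infty})=\cO(\ell^{-1}).
\]
It follows that
\begin{equation}\label{Pdot}
\nabla_y\dot P_y(x)=\cO(N^{-2}b),\qquad\nabla_x\nabla_y\dot P_y(x)=\cO(N^{-1}b).
\end{equation}
Since $D^2\Phi$ is symmetric, any smooth, compactly supported random vector field $\mathbf Y(x,y)$ satisfies
\[
\Div_y\delta_x(-\Delta_x\mathbf Y)=\Div_x\nabla_x\Div_y\mathbf Y .
\]
If $\nabla_x\dv_y\mathbf Y=\cO(N^{-1}b)$, the flux $\nabla_x\Div_y\mathbf Y$ is $\cO(N^{-\nu})$ by \eqref{meyer}. The left side is then $\simeq0$. For $\mathbf Y=\Gamma_1P(x)Y(y)$ this gives
\begin{equation}\label{WY}
\Div(WY)\simeq\Div Y .
\end{equation}
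Next take $\mathbf Y=\psi_\epsilon(y)\nabla_y^\perp\dot P_y(x)$. The required bound holds by \eqref{Pdot}, since $\dv_y\mathbf Y=\nabla\psi_\epsilon\cdot\nabla_y^\perp\dot P_y$ and $\nabla\psi_\epsilon=\cO(1)$. By \eqref{delta},
\[
\psi_\epsilon(y)\,\nabla_y^\perp\delta(-\Delta\dot P_y)=\delta_x(-\Delta_x\mathbf Y)+R(y),
\]
where $R(y)$ is the $\epsilon$-mollification of $x\mapsto\nabla_y^\perp\dot P_y(x)$, evaluated at $x=y$. By \eqref{Pdot}, $R=\cO(N^{-2\nu})$.

We have $\|1/\sigma'\|_{C^1}=\cO(N)$ locally and $\|DF\|_{L^4(\mu_{\sigma'};H^4)}=\cO(N^5)$. Therefore Lemma \ref{A1}(b), together with Lemma \ref{A2}(b) and \eqref{stein}, yields
\[
\cA'F\simeq\Div(\psi_\epsilon\nabla^\perp DF)\simeq\Div(W\psi_\epsilon\nabla^\perp\Theta).
\]

{\bf Step 3.} We have $(\psi_\epsilon-\psi_{\ell'})\nabla\Theta=\cO(\ell'N)=\cO(N^{-\nu})$. Moreover $\Div$ vanishes on $\nabla^\perp(W\psi_{\ell'}\Theta)$, and $W$ does not depend on $x$. With \eqref{Theta} we obtain
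\[
\cA'F\simeq-\Div\Big(W\sum_ia_i\theta_iu_{\ell'}\Big).
\]
The flux on the right equals
\[
WY+R_2+R_3+W\sum_ia_i|U|(\theta_i-1)e_i .
\]
Since $e_i\perp\mathbf n_i$, we can write $(\theta_i-1)e_i=\nabla^\perp_\xi\tilde q_i$ with $\tilde q_i$ oscillating. So the last term equals $\nabla^\perp\big(N^{-1}W\sum_ia_i|U|\tilde q_i\big)+\cO(N^{-\nu})$, and its $\Div$ is $\simeq0$. It remains to use \eqref{WY}.
\end{proof}

\subsection{Bound of the new defect}

Put $R_1=J-Y$. By Lemma \ref{metric} and Proposition \ref{rep},
\begin{equation}\label{new}
(\lambda+\cA')(f+F)\simeq g_N+\Div(R_1-R_2-R_3).
\end{equation}
Define a second weight by $\tilde s^2=s^2(1+\tau\sum_i\bar\theta_i)$. By \eqref{osc}, $\|\tilde s\|_{L^2}\le A:=C\sqrt{M\eta/\alpha}$ for large $N$, with $C$ absolute.

\begin{Proposition}\label{bound}
The parameters $c_1,\nu,\tau,n$ can be chosen so that, outside an exceptional event,
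\[
\|R_1/s\|_{L^2}\le0.8\sqrt\eta,\qquad A\|R_2/\tilde s\|_{L^2}\le\frac\eta{50},\qquad A\|R_3/\tilde s\|_{L^2}\le\frac\eta{50}.
\]
\end{Proposition}

\begin{proof}
\emph{The term $R_2$.} We have $|R_2|\le3\gamma|J|\sum_i\zeta_i(V)\bar\theta_i$. Since $|J/s|^2\zeta_i(V)$ is slow and $\sum_i\zeta_i\le1$, \eqref{osc} gives
\[
\|R_2/\tilde s\|^2_{L^2}\le9\gamma^2\int\frac{|J|^2}{s^2}\sum_i\zeta_i(V)\bar\theta_i\,dx\le\frac{C\gamma^2\eta}\alpha+\cO(N^{-\infty}).
\]
Outside an exceptional event, $A\|R_2/\tilde s\|_{L^2}\le C\gamma\sqrt M\eta/\alpha\le C\sqrt{c_1}\,\eta$ with $C$ absolute. This fixes $c_1$.

\emph{The term $R_3$.} In the rest of the proof, $C'$ denotes constants independent of $\nu,\tau,n,N$. We have $\|R_3/\tilde s\|_{L^2}\le C'\cN$, where
\[
\cN^2=\frac1\Lambda\int_O\sum_i\bar\theta_i\,|u_{\ell'}-U|^2dx .
\]
Here $\int_O\sum_i\bar\theta_i\le C'$, $\sum_i\bar\theta_i\le C'\Lambda$ on $O$, and
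\[
u_{\ell'}(x)-U(x)=\omega\big((K_{\ell'}-K_\ell)(x-\cdot)\big)+\omega\big((1-\tau)K(x-\cdot)\big).
\]
The variance of this vector is at most $C'\nu\Lambda+O(1)$, so $\E\cN^2\le C'\nu+o(1)$. Since $\|K_{\ell'}-K_\ell\|_{L^1}\le C\ell$, the Lipschitz constant of $\cN$ is at most
\[
C'\ell+C'\Lambda^{-1/2}\sup_{x\in O}\|(1-\tau)K(x-\cdot)\|_{L^2(\sigma)}.
\]
Because $\sigma$ is integrable, the supremum is as small as we wish if $\tau=1$ on a large enough disc. Recall that $\Lambda\ge\frac12\log N$. For small $\nu$ and such a $\tau$, \eqref{conc} gives the bound on $R_3$.

\emph{The term $R_1$.} We have $R_1=J-\sum_i\zeta_i(V)(\hat V\cdot J)e_i$. Condition on $\omega(\varphi_1),\dots,\omega(\varphi_n)$. Then $J$ becomes deterministic, and it vanishes unless these values lie in a fixed compact set. For such values $U(x)$ has bounded conditional mean. By \eqref{osc} its conditional covariance is
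\[
\int\tau^2\,(K_\ell\otimes K_\ell)(x-y)\,\sigma'(y)\,dy+O(1)=\frac{\sigma(x)\Lambda}{4\pi}I+O(1).
\]
So the conditional law of $V(x)$ tends to the standard Gaussian law, uniformly in $x\in O$ and in the conditioning. Under that law, for a unit vector $e$,
\[
\E\,|e-\zeta(V)(\hat V\cdot e)\hat V|^2=1-\tfrac12\E(2\zeta-\zeta^2)\le0.55 .
\]
Replacing $\hat V$ by $e_i$ costs at most $\gamma$. Hence, for large $N$, the conditional mean of $\|R_1/s\|_{L^2}$ is at most $0.77\sqrt\eta$.

The Cameron--Martin space of the conditional law consists of those $g$ in the space of $\mu_{\sigma'}$ with $\int g\varphi_j=0$ for $j\le n$. A shift by $g$ changes $U$ by $K_\ell*(\tau g)$. The map $g\mapsto K*(\tau g)$ is compact from $L^2(\sigma^{-1})$ to $L^2_{\rm loc}$. So $\|K_\ell*(\tau g)\|_{L^2(O)}\le\kappa_n\|g\|$, with $\kappa_n\to0$ independent of $N$. Thus $\|R_1/s\|_{L^2}$ has Lipschitz constant at most $C'\kappa_n\Lambda^{-1/2}$. For large $n$, \eqref{conc} gives the claim.
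\end{proof}

By \eqref{new}, Proposition \ref{bound} and Lemma \ref{B1}, for large $N$ there is a flux $J'$ with $[J']<0.9\,\eta$ and
\[
\|(\lambda+\cA')(f+F)-\Div J'\|_{L^2}<1 .
\]
By Lemma \ref{A2}(b) we may replace $F$ here by an element $F'$ of $\cD_c$ with $|F'|\le3L$. Taking $f'=f+F'$ proves Proposition \ref{key}(ii).\medskip

\noindent\emph{Proof of Proposition \ref{key}(i).} Now the metric is $\sigma$. Let $N=1/r$, $\epsilon=N^{-10}$, $P=rP_*(\cdot/r)$, $Q=\omega(\varphi^r)$ and $f=\sin Q$. The variance $v$ of $Q$ is bounded above and below. As in Step 1 above, $f=\Div(\Gamma\nabla P)$ with $\Gamma=\int_0^1e^{(t^2-1)v/2}\cos(tQ)\,dt$. By Lemma \ref{A1}(b),
\[
\lambda f+\cA f=\Div R+o(1),\qquad R=\lambda\Gamma\nabla P+(\psi_\epsilon-\psi_\epsilon(0))\nabla^\perp Df .
\]
The flux $R$ is supported in $\{|x|<r\}$, with $R=\cO(N)$ and $\nabla R=\cO(N^2)$. The weights $s=e^{-|x|^2}+Ne^{-|Nx|^2}$ are bounded in $L^2$, and $\|R/s\|^2_{L^2}=\cO(N^{-2})$. Lemma \ref{B1} gives $\lambda f+\cA f\simeq0$, which is the assertion.\qed

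\section{Appendix A}

\begin{Lemma}\label{A1}
(a) If $\sigma$ is admissible and $F,\Phi\in\cD$, then
\[
\E[F\,\cA\Phi]=\E\int\psi\,\nabla^\perp D\Phi\cdot\nabla DF\,dx .
\]
In particular $\cA$ is skew-symmetric and $\E\,\cA\Phi=0$.

(b) Let $\sigma$ be smooth. For $\varphi\in C_c^\infty(\R^2)$ and $X=\nabla\varphi/\sigma$, let $B^\epsilon(\varphi)$ be the double integral of $\frac12K_\epsilon(x-y)\cdot(X(x)-X(y))$. If $F\in\cD_c$ and $DF$ is supported in a disc $O$, then $\Div(\psi_\epsilon\nabla^\perp DF)=B^\epsilon(DF)$ and
\[
\|\cA F-B^\epsilon(DF)\|_{L^2(\mu)}\le C\epsilon\,\|1/\sigma\|_{C^1(O)}\|DF\|_{L^4(\mu;H^4)},
\]
where $C$ depends only on $O$ and $\sup\sigma/\sigma_*$.
\end{Lemma}
\begin{proof}
Center $D^2F$ in each variable with respect to $\sigma$. Then
\begin{align*}
\E[F\,B(\varphi)]&=\E\iint\nabla_x^\perp G(x,y)\cdot\nabla\varphi(x)\,D_xD_yF\,\sigma(y)\,dx\,dy\\
&=\E\int\psi\,\nabla^\perp\varphi\cdot\nabla DF\,dx,
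\end{align*}
by an integration by parts in $x$ and a Gaussian one in $y$. Apply this to $\varphi_i$ and $F\partial_i\phi$ and sum over $i$. The terms with $\partial_i\partial_j\phi$ cancel, because $\nabla^\perp\varphi_i\cdot\nabla\varphi_j$ is antisymmetric. This proves (a). The same computation with the mollified kernel proves the identity in (b).

The kernel of $B(\varphi)-B^\epsilon(\varphi)$ is bounded by $C\|\nabla X\|_\infty$ and vanishes for $|x-y|>\epsilon$. So $\|B(\varphi)-B^\epsilon(\varphi)\|_{L^2}\le C\epsilon\|1/\sigma\|_{C^1}\|\varphi\|_{C^2}$. As in the Introduction, this bounds the norm of $B-B^\epsilon$ in $L^4(\mu;H^{-4}(O))$ by $C\epsilon\|1/\sigma\|_{C^1}$. H\"older's inequality finishes the proof.
\end{proof}

\begin{Lemma}\label{A2}
Let $\sigma$ be smooth.

(a) For every flux $J$ there are fluxes $J_n$, each a $C_c^\infty$ function of $x$ and finitely many $\omega(\varphi_j)$, such that $\Div J_n\to\Div J$ in $L^2(\mu)$ and $\sup\|J_n/s\|_{L^2}\le\operatorname{ess\,sup}\|J/s\|_{L^2}$ for every weight $s$.

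(b) Let $O$ be a disc and $F$ a bounded smooth function on $H^{-4}(O)$ whose derivative has polynomial growth. There are $F_n\in\cD_c$ with $|F_n|\le\sup|F|$, $F_n\to F$ in $L^2(\mu)$ and $DF_n\to DF$ in $L^4(\mu;H_0^4(O))$. Consequently $\cA F_n\to\cA F:=B(DF)$ in $L^2(\mu)$, and Lemma \ref{A1}(b) extends to $F$.
\end{Lemma}
\begin{proof}
(a) The conditional expectations of $J$ given $\omega(\varphi_1),\dots,\omega(\varphi_n)$ converge to $J$ in $\mathbb D^{1,2}(H^1)$. They obey the bound by Jensen's inequality and are smooth by Sobolev embedding. Multiply them by wide cutoffs.

(b) Compose $F$ with the finite-dimensional projections given by an orthonormal basis of $H_0^4(O)$ consisting of test functions. Multiply by wide cutoffs and use dominated convergence.
\end{proof}

The next lemma is the Galerkin argument of \cite{AC,DFR2}.

\begin{Lemma}\label{A3}
If $\sigma$ is admissible and $a\le\rho_0\le b$, then \eqref{CE} has a solution with $a\le\rho_t\le b$.
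\end{Lemma}
\begin{proof}
Choose smooth $\phi_j$ which, with the constants, span a dense subspace of $C^\infty(S^2)$, and such that the $z_j=\omega(\phi_j)$ are independent standard Gaussians. Let $b^n$ be the quadratic vector field on $\R^n$ with components $\E[B(\phi_j)\,|\,z_1,\dots,z_n]$. By Lemma \ref{A1}(a), $z\cdot b^n=\dv b^n$, and the right side is affine. Hence the flow of $b^n$ is global and preserves the Gaussian measure.

Transport $\E[\rho_0\,|\,z_1,\dots,z_n]$ by this flow. We obtain functions $\rho^n_t$ with values in $[a,b]$ which satisfy \eqref{CE} for all $\Phi$ depending on $z_1,\dots,z_n$. The maps $t\mapsto\E[\rho_t^n\Phi]$ are equi-Lipschitz, so a subsequence of $\rho_t^n$ converges weakly$^*$ for every $t$. By admissibility the limit satisfies \eqref{CE} on all of $\cD$.
\end{proof}

\section{Appendix B}

\subsection{Truncation of fluxes}

\begin{Lemma}\label{B1}
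Let $R=R_N$ be fluxes supported in a fixed disc, with $R,\nabla R=\cO(N^2)$. Let $s=s_N$ be weights, uniformly bounded below on this disc, with $\|s\|_{L^2}\le a$. Suppose that $\{\|R/s\|_{L^2}>b\}$ is exceptional. Then for every $b'>b$ there are fluxes $R'$ with $[R']\le ab'$ and $\|\Div(R-R')\|_{L^2}\to0$.
\end{Lemma}
\begin{proof}
Let $R'=\beta(\|R/s\|_{L^2}^2)R$, where $\beta$ is a smooth cutoff equal to $1$ on $[0,b^2]$ and to $0$ on $[b'^2,\infty)$. Then $[R']\le ab'$. The field $\dv(R-R')$ and its Malliavin derivative vanish outside the exceptional event, and their $L^4$ norms are at most $N^6(\log N)^C$. By H\"older's inequality their $L^2$ norms are at most $N^{6-30/4}(\log N)^C$. Meyer's inequality concludes the proof.
\end{proof}

\subsection{Bounded vorticity}

We adapt the energy argument of Yudovich \cite{Yu}.

\begin{Lemma}\label{B2}
If smooth metrics $\sigma_m$ converge to $\sigma$ in $d$ and \eqref{fast} holds, then $\sigma$ has property (iv) of Theorem \ref{main}.
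\end{Lemma}
\begin{proof}
We use the operators and the area of the round sphere. With $q=\omega/\sigma_*$ and $\kappa=\sigma_*/\sigma$, equation \eqref{euler} becomes $\partial_tq+\dv(\kappa q\nabla^\perp\psi)=0$, $-\Delta\psi=q$. Put $\kappa_m=\sigma_*/\sigma_m$.

For existence, solve the equation for $\sigma_m$ with mollified data. Since $\kappa_mq$ is transported, these solutions are uniformly bounded, and their stream functions are relatively compact in $C([0,T];C^1)$. Any limit solves the equation for $\sigma$.

For uniqueness, take two solutions with the same datum. Let $\phi=\psi_1-\psi_2$ and $y=\|\nabla\phi\|_{L^2}^2$. Then
\[
y'=-2\int\kappa\,\Delta\phi\;\nabla^\perp\psi_2\cdot\nabla\phi .
\]
Replacing $\kappa$ by $\kappa_m$ costs at most $C\varepsilon_m$, where $\varepsilon_m=\exp(-e^{mA_m})$. We then integrate by parts, using $\|\nabla(\kappa_m\nabla^\perp\psi_2)\|_{L^p}\le CA_mp$ and $\|\nabla\phi\|_\infty\le C$. This gives
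\[
y'\le CA_m\,p\,(y+\varepsilon_m)^{1-1/p},\qquad p\ge2 .
\]
Choose $C_1\ge1$ such that $z=(y+\varepsilon_m)/C_1\le e^{-2}$ on $[0,T]$, and take $p=\log(1/z)$. We obtain $z'\le CA_mz\log(1/z)$, hence
\[
\log\log(1/z(t))\ge A_m(m-Ct).
\]
The constants do not depend on $m$. Letting $m\to\infty$ gives $y=0$.
\end{proof}

\end{document}
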